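\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\l{\langle}
\def\r{\rangle}
\def\H{\mathcal{H}}

\begin{document}
\title{Universal finite-size bounds on the difference of energy density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite-size bounds on
$\Delta\ln g(E)=\ln g(E+\Delta E)-\ln g(E)$ for every
translation-invariant, finite-range model of discrete spins with integer
energies in $d\ge2$ dimensions. This difference converges to the
thermodynamic inverse temperature with error $O(L^{-1/2})$, even at critical
points and at phase coexistence. An $S$-like structure of macroscopic width
has height $O(L^{-d/(d+1)})$. The bounds yield a necessary and sufficient test
for latent heat, valid for any Wang-Landau data whose mean squared error tends
to zero. For the two-dimensional Potts model with any $q>4$ and $L$ a power of
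two, we prove that the $S$-like structure exists and has height of exact order
$L^{-2/3}$, so that the exponent is optimal in two dimensions.
\end{abstract}

\maketitle

The energy density of states (DOS), $g(E)$, determines the thermodynamics of a
many-body system at all temperatures. It is commonly estimated by the
Wang-Landau (WL) algorithm \cite{wl} or by the $1/t$ algorithm \cite{bp}.
Komura and Okabe \cite{ko} proposed to analyze the output through the
difference $\Delta\ln g(E)$. They measured convergence by its mean squared
error, and suggested that the order of a transition in any system can be read
from an $S$-like structure and Maxwell's equal area rule. Their evidence was
numerical, for the two-dimensional (2D) Ising and ten-state Potts models.

The $S$-like structure has been simulated extensively
\cite{gross,mayor,nogawa}, and it can also occur at continuous transitions
\cite{behringer}. Droplet theory predicts the scale $L^{-d/(d+1)}$ for it
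\cite{bck,binder,neuhaus}. That theory was made rigorous for the 2D Ising model
at fixed magnetization \cite{bck}. For the Potts model, finite-size scaling was
proved for large $q$ \cite{bkm}. The discontinuity of the 2D transition
\cite{dghmt}, slow mixing on the torus \cite{gl}, and the geometry of
interfaces \cite{dgo} are now established for all $q>4$. To our knowledge, no
bound on $\Delta\ln g(E)$ has been proved for general models. The classical
equivalence of ensembles \cite{ruelle} controls $\ln g$ only up to $o(N)$ for
$N$ spins, which says nothing about two adjacent levels.

In this paper, we bound $\Delta\ln g(E)$ level by level, with no assumption on
symmetry, correlations or the phase diagram. We derive a test of the order of
transition from this bound. We then prove matching lower bounds for the 2D
Potts model.

Let us fix the setting. The spins take finitely many values on a periodic
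hypercubic lattice of $N=L^d$ sites, $d\ge2$. The Hamiltonian is
$\H=\sum_x h_x$, where the $h_x$ are the translates of one integer-valued
function of finitely many spins. Let $\Delta E$ be the greatest common divisor
of the energy changes in single-spin moves, which we assume are not all zero.
We take $\Delta E$ as the unit of energy. Then $E$ runs over a grid of spacing
one, and
\begin{align}
 \Delta\ln g(E)=\ln g(E+1)-\ln g(E).
\end{align}
We write $u=E/N$, and $P_\beta(E)=g(E)e^{-\beta E}/Z_L(\beta)$ for the
canonical distribution.

We use three standard facts \cite{ruelle,israel}, with errors uniform for
bounded $\beta$. First, $\ln Z_L(\beta)=N\psi(\beta)+O(L^{d-1})$ with $\psi$
convex. Second, $-u$ is the slope of a tangent to $\psi$ at $\beta$ if and only
if some translation-invariant Gibbs state at $\beta$ has energy density $u$.
Third, a Gibbs state $\mu$ gives a configuration $\eta$ on a cube $B$ of side
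$R$ the probability
\begin{align}
 \mu(\eta)=Z_B^{-1}\exp\big[-\beta\H_B(\eta)+O(R^{d-1})\big],
 \label{dlr}
\end{align}
where $\H_B$ collects the terms supported in $B$. The thermodynamic entropy and
inverse temperature are
\begin{align}
 s(u)=\inf_\beta\,[\psi(\beta)+\beta u],\qquad b(u)=s'(u).
\end{align}
We check below that $b$ is well defined, nonincreasing and locally Lipschitz.
By a 1st-order transition we mean an interval on which $b$ is constant; its
length is the latent heat.

We fix a closed interval $K$ lying strictly between the lowest and highest
energy densities, and enlarge it slightly when needed. Positive constants $c$
and $C$ depend only on the model and $K$, and may change from line to line. The
size $L$ is always sufficiently large.

We first treat the general model. Our main result is that every level with
$u\in K$ is occupied and that, for every $w\ge L^{-1/2}$,
\begin{align}
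 b(u+w)-C\delta\le\Delta\ln g(E)\le b(u-w)+C\delta,
 \qquad \delta=(Nw^{d-1})^{-1/(d+1)}.
 \label{main}
\end{align}
The left inequality holds whenever $u+w\in K$, and the right one whenever
$u-w\in K$. The choice $w=L^{-1/2}$ gives
\begin{align}
 |\Delta\ln g(E)-b(E/N)|\le CL^{-1/2}.
 \label{uniform}
\end{align}
For two levels with $E'-E=2wN$, comparison with $b$ at their midpoint gives
\begin{align}
 \Delta\ln g(E')-\Delta\ln g(E)\le C\,(Nw^{d-1})^{-1/(d+1)}.
 \label{height}
\end{align}
Thus $\Delta\ln g$ cannot rise by more than $O(L^{-d/(d+1)})$ across a
macroscopic interval, in any model.

The proof has four steps. The first and the last adapt Kesten's pattern method
for self-avoiding walks \cite{kesten}, which was extended to clusters and
random fields in Refs.~\cite{madras,hk}. The additional ingredient is an
exchange of droplets at fixed energy.

The first step is to construct a move that changes the energy by exactly one.
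Since moves are reversible, the number $1$ is a sum of single-spin energy
changes. We place the corresponding neighborhoods disjointly in one cube of
fixed size. This gives two patterns on the cube, low and high, such that
replacing low by high raises $\H$ by one whatever the outside spins are.

Pack at least $cN$ disjoint copies of this cube in the lattice, and let $m_0$
and $m_1$ count those showing the low and the high pattern. Given all the spins
outside it, a cube shows each pattern with probability at least $c$. Hence, for
bounded $\beta$ and some $c_0>0$,
\begin{align}
 P_\beta\big(\min(m_0,m_1)<c_0N\big)\le e^{-c_0N}.
 \label{pattern}
\end{align}
Condition on the set of cubes showing either pattern and on all other spins.
Then $\H$ is a constant plus a binomial variable with $m_0+m_1$ trials and
parameter $1/(1+e^\beta)$. It follows that
\begin{align}
 {\rm Var}_\beta(\H)\ge cN,\qquad \max_E P_\beta(E)\le CN^{-1/2}.
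 \label{binomial}
\end{align}
The first inequality makes $\psi$ strongly convex on bounded intervals
(compare Ref.~\cite{gr}), which gives the stated properties of $b$.

Let $\l\cdots\r_E$ denote the uniform average over a level. Counting
replacements, as in the broad histogram relation \cite{oliveira}, we have
\begin{align}
 g(E+1)\ge g(E)\Big\l\frac{m_0}{m_1+1}\Big\r_E,\qquad
 g(E-1)\ge g(E)\Big\l\frac{m_1}{m_0+1}\Big\r_E .
 \label{count}
\end{align}
Indeed, give weight $1/m_1(\sigma')$ to each replacement that leads to a
configuration $\sigma'$ of energy $E+1$. Each $\sigma'$ then receives total
weight at most one. The second inequality is symmetric. Combining
Eqs.~(\ref{pattern}) and (\ref{count}), we find
\begin{align}
 P_\beta(E\pm1)\ge cP_\beta(E)\quad{\rm whenever}\quad
 P_\beta(E)\ge2e^{-c_0N}.
 \label{step}
\end{align}

The second step is the exchange inequality. Let $B$ be a cube of side $R\le L$,
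and let $B_j$ consist of its first $j$ sites in lexicographic order. Draw
$\sigma$ uniformly from a level $E'$. Independently, draw $\eta$ on $B$ from a
Gibbs state $\mu$ at $\beta$. Exchanging the two on $B_j$ gives a pair
$(\sigma^j,\eta^j)$. For any set $I$ of energies, we claim that
\begin{align}
 P_\beta(\H\in I)\ge e^{-CR^{d-1}}P_\beta(E')\,
 {\rm Prob}\big[\H(\sigma^j)\in I\ {\rm for\ some}\ j\big].
 \label{exchange}
\end{align}
To see this, note that $B_j$ is a union of at most $d$ boxes, so that only
$O(R^{d-1})$ terms $h_x$ straddle its boundary. The exchange therefore
conserves $\H(\sigma)+\H_B(\eta)$ up to $O(R^{d-1})$. By Eq.~(\ref{dlr}),
\begin{align}
 P_\beta(\sigma)\mu(\eta)\le e^{CR^{d-1}}P_\beta(\sigma^j)\mu(\eta^j).
\end{align}
The exchange is one-to-one. We sum over the pairs with $\H(\sigma)=E'$ and
$\H(\sigma^j)\in I$, and then over the $R^d+1$ values of $j$, to obtain
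Eq.~(\ref{exchange}). In using it, we note that $\H(\sigma^j)$ changes by at
most $C$ when $j$ increases by one.

The third step is a lower bound on each single level,
\begin{align}
 P_\beta(E)\ge e^{-CL^{d-1}}\qquad{\rm for}\ \beta=b(u),\ u\in K.
 \label{level}
\end{align}
Take $R=L$ and an invariant state $\mu$ of energy density $u$. Let $E'$ be the
most probable level, so that $P_\beta(E')\ge c/N$. The sequence $\sigma^j$ ends
at $\eta$, whose mean energy is $E+O(L^{d-1})$. Since $|\H|\le CN$, this energy
exceeds its mean minus one with probability at least $c/N$. Likewise it is
below its mean plus one with probability at least $c/N$. On whichever side of
$E$ the sequence starts, it therefore comes within $CL^{d-1}$ of $E$ with
probability at least $c/N$.

By Eq.~(\ref{exchange}), some level within $CL^{d-1}$ of $E$ has probability at
least $e^{-CL^{d-1}}$. We walk from that level to $E$ using Eq.~(\ref{step}).
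Its condition stays valid because $L^{d-1}=o(N)$. This proves
Eq.~(\ref{level}), and hence also
\begin{align}
 \ln g(E)=Ns(E/N)+O(L^{d-1}).
 \label{entropy}
\end{align}
As $s$ is concave, no chord of $\ln g$ over $K$ lies more than $CL^{d-1}$ above
$\ln g$. The area in Maxwell's rule, measured against $E/N$, is thus always
$O(1/L)$.

By Eqs.~(\ref{pattern}) and (\ref{level}), all but a fraction $e^{-cN}$ of the
configurations of each level in $K$ have $m_0,m_1\ge c_0N$. Equation
(\ref{count}) then gives $|\Delta\ln g(E)|\le C$. With the Cauchy-Schwarz
inequality, it also gives
\begin{align}
 \frac{g(E+1)g(E-1)}{g(E)^2}\ge
 \bigg\l\sqrt{\frac{m_0m_1}{(m_0+1)(m_1+1)}}\bigg\r_E^2\ge1-\frac CN,
\end{align}
that is,
\begin{align}
 \Delta\ln g(E)-\Delta\ln g(E-1)\ge-C/N .
 \label{onesided}
\end{align}

The last step is to insert a droplet of optimal size. For the left inequality
in Eq.~(\ref{main}), take $\beta=b(u+w)$ and an invariant state $\mu$ of energy
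density $u+w$. Put
\begin{align}
 R=\big\lfloor(N/w^2)^{1/(d+1)}\big\rfloor,\qquad
 k=\lfloor wR^d/4\rfloor,\qquad E'=E-k .
\end{align}
The condition $w\ge L^{-1/2}$ ensures $R\le L$ and $\delta\le L^{-1/2}$.
Moreover, $wR\asymp1/\delta$ and $k\asymp N\delta$, where $\asymp$ denotes
equality up to constant factors.

The uniform distribution on a level is translation invariant. Replacing
$\sigma$ by $\eta$ on all of $B$ thus raises the mean energy by
\begin{align}
 R^d(u+w-E'/N)+O(R^{d-1})\ge wR^d/2 .
\end{align}
The rise never exceeds $CR^d$, so it is at least $k$ with probability at least
$cw$. In that case the sequence $\H(\sigma^j)$ visits $I=[E,E+C]$. Since
$\Delta\ln g$ is bounded, $P_\beta(\H\in I)\le CP_\beta(E)$. Since
$\ln(1/w)\le\ln R\le R^{d-1}$, Eq.~(\ref{exchange}) yields
\begin{align}
 -CR^{d-1}&\le\ln\frac{P_\beta(E)}{P_\beta(E-k)}
 =\sum_{i=1}^k\big[\Delta\ln g(E-i)-\beta\big]\nonumber\\
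 &\le k\big[\Delta\ln g(E)-\beta\big]+Ck^2/N,
\end{align}
where the last line uses Eq.~(\ref{onesided}). Both $R^{d-1}/k$ and $k/N$ are
of order $\delta$, so the left inequality follows. The right inequality is the
same statement for the Hamiltonian $-\H$, up to a shift of one level, which is
absorbed because $b$ is Lipschitz. This completes the proof of
Eq.~(\ref{main}).

We now give the test of the order of transition. Let $y_L(E)$ be any estimate
of $\Delta\ln g(E)$. As in Ref.~\cite{ko}, let $\Delta_L^2$ be its mean squared
error, here averaged over the levels in $K$. Suppose that $\Delta_L\to0$, and
choose a tolerance $\epsilon_L\to0$ with
$\epsilon_L/(\Delta_L+L^{-1/2})\to\infty$. We count the levels in the most
populated horizontal band,
\begin{align}
 W_L=\frac1N\max_\beta\#\big\{E:\ E/N\in K,\
 |y_L(E)-\beta|\le\epsilon_L\big\}.
 \label{test}
\end{align}
Then $W_L$ converges to the length of the longest subinterval of $K$ on which
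$b$ is constant. In particular, $K$ overlaps a 1st-order transition if and only
if $\lim W_L>0$.

Indeed, Eq.~(\ref{uniform}) and Chebyshev's inequality give
$|y_L(E)-b(E/N)|\le\epsilon_L$ at all but $o(N)$ levels. A band centered on a
plateau of $b$ therefore contains all but $o(N)$ of the levels of that plateau.
Conversely, apart from the $o(N)$ exceptions, the levels in any band span an
interval on which $b$ varies by at most $4\epsilon_L$. Every limit of such
intervals is an interval on which $b$ is constant.

The test does not require a converged WL run. Suppose that the estimate
$\ln\hat g$ has error at most $\gamma>0$, up to an additive constant, with
$\gamma=o(N)$. Take $y_L(E)=[\ln\hat g(E+\ell)-\ln\hat g(E)]/\ell$. By
Eq.~(\ref{uniform}), its error is at most $2\gamma/\ell+C(\ell/N+L^{-1/2})$.
The choice $\ell=\lceil\sqrt{\gamma N}\,\rceil$ gives
$\Delta_L\le C(\sqrt{\gamma/N}+L^{-1/2})\to0$.

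The width of Maxwell's construction cannot replace $W_L$ in general. Consider a
three-dimensional lattice made of $L$ uncoupled layers of the 2D ten-state
Potts model. It has the same $\psi$ as one layer, and so a positive latent
heat. At any $\beta$, however, $\H$ is a sum of $L$ independent variables in
$[0,2L^2]$. Hoeffding's inequality gives
$P_\beta(|\H-\l\H\r|\ge t)\le2e^{-t^2/2L^5}$. A global maximum of $P_\beta(E)$
has probability at least $1/(2N+1)$, so it lies within $C\sqrt{L^5\ln L}$ of
the mean. Any two global maxima thus differ by $O(\sqrt{\ln L/L})$ in $E/N$.
Maxwell's construction returns zero latent heat in the limit, whereas $W_L$
returns the correct value.

Next we turn to the 2D Potts model,
\begin{align}
 \H=\sum_{\l x,y\r}\big[1-\delta_{S_x,S_y}\big],\qquad S_x=1,\ldots,q,
\end{align}
with any integer $q>4$ and with $L$ a power of two. This includes the cases
$q=10$ and $L=2^m$ considered in Ref.~\cite{ko}. Let $u_o<u_d$ be the ordered
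and disordered energy densities at $\beta_c=\ln(1+\sqrt q)$. Let $K$ contain
$[u_o,u_d]$ in its interior, and put $E_*=N(u_o+u_d)/2$. We prove that
\begin{align}
 \beta_c-\min_{E<E_*}\Delta\ln g(E)\asymp L^{-2/3},\qquad
 \max_{E>E_*}\Delta\ln g(E)-\beta_c\asymp L^{-2/3},
 \label{potts}
\end{align}
where $E/N\in K$. Maxwell's value $\beta_M$ is the $\beta$ at which the maxima
of $P_\beta(E)$ over $E\le E_*$ and over $E>E_*$ are equal. Let $E_1$ and $E_3$
be their positions. We also prove that
\begin{align}
 |\beta_M-\beta_c|\le\frac C{L^2},\quad
 \frac{E_1}N\to u_o,\quad\frac{E_3}N\to u_d,\quad
 \max_{E_1\le E\le E_3}\ln\frac{P_{\beta_M}(E_1)}{P_{\beta_M}(E)}\asymp L .
 \label{maxwell}
\end{align}
The last relation says that the area of the $S$-like structure against $E/N$ is
of exact order $1/L$, as observed in Refs.~\cite{lk,ko}.

We use the random-cluster representation \cite{es,grimmett}. Given the spins at
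$\beta_c$, open each bond between equal spins independently with probability
$p=1-e^{-\beta_c}$. On a graph $G$, the set $\omega$ of open bonds has the law
$\phi_G(\omega)\propto q^{|\omega|/2+\kappa(\omega)}$, where $\kappa$ counts
the clusters. We write $\phi_T$ for the torus, and measure distances in the
maximum norm.

Two standard properties hold for arbitrary positive bond weights
\cite{grimmett}. Averages of increasing functions grow when bonds are added to
$G$. Given the clusters of some sites, the rest of $\omega$ has the
random-cluster law on the remaining graph. On the torus, Euler's formula shows
that the dual configuration $\omega^*$ satisfies
\begin{align}
 1/q\le\phi_T(\omega^*)/\phi_T(\omega)\le q .
 \label{dual}
\end{align}

Our one deep input is the theorem of Duminil-Copin {\it et al.} \cite{dghmt}.
For $q>4$, the free and wired infinite-volume states differ, and in the free
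state a cluster reaches distance $r$ with probability at most $Ce^{-cr}$. By
monotonicity, this bound holds for every finite $G\subset\mathbb Z^2$. By
duality, the free and wired bond densities are $\rho<1/2$ and $1-\rho$. Hence
$u_d=2-2\rho/p$ and $u_o=2-2(1-\rho)/p$, and $b=\beta_c$ on $[u_o,u_d]$.

We begin by excluding long interfaces on the torus. Let $n$ be a large power of
two with $n\le aL$, where $a$ is a small constant. Extend $\omega$ periodically
to the plane. Let $\mathcal D$ be the event that all clusters have diameter
less than $2n$, and $\mathcal O$ the same event for dual clusters. We claim
that
\begin{align}
 \phi_T({\rm neither}\ \mathcal D\ {\rm nor}\ \mathcal O)\le CNe^{-cn}.
 \label{interface}
\end{align}
Clusters and dual clusters are separated by disjoint curves. Suppose that all
these curves have diameter less than $2n$. The region outside all of them is
then connected and holds a single cluster or dual cluster. Every other one lies
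inside a curve, so $\mathcal D$ or $\mathcal O$ occurs.

Otherwise some curve contains an arc of diameter exactly $2n$. An open path and
a dual path run along its two sides. Both cross some $4n\times n$ rectangle in
the short direction. We fix the rectangle and the endpoints of both crossings,
which allows at most $CNn^4$ choices. Let $A$ be the event that crossings with
these endpoints exist. We take the short direction to be vertical.

We bound $\phi_T(A)$ by the chessboard method \cite{fils,ks}. Condition on the
spins and bonds along two opposite lattice lines. The two halves of the torus
are then independent, and their laws are mirror images. An event in one half
and its mirror image therefore occur together with at least the square of its
probability. Repeated doubling gives $\phi_T(A)^{N/4n^2}\le\phi_T(A')$, where
$A'$ requires the reflected copy of $A$ in each of the $N/4n^2$ rectangles
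tiling the torus.

Because the endpoints were fixed, the crossings in $A'$ join up. Each of the
$L/4n$ columns contains an open path and a dual path running through its whole
height. Remove the $2L$ bonds that wrap around the torus, which changes
probabilities by a factor of at most $q^{2L}$. In the resulting box, take the
open paths in the even columns. The dual paths in the odd columns separate
them, so there are $L/8n$ distinct clusters joining bottom to top. There are at
most $2^L$ choices for their starting sites. Revealing these clusters one at a
time gives
\begin{align}
 \phi_T(A')\le q^{2L}\,2^L\,(Ce^{-cL})^{L/8n}\le e^{-cL^2/n},
\end{align}
provided that $a$ is small. Thus $\phi_T(A)\le e^{-cn}$, and
Eq.~(\ref{interface}) follows.

We next bound the fluctuations within a phase. The idea of cutting off large
droplets is familiar from the Ising model \cite{is}. Let $G\subset\mathbb Z^2$
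be finite, let $F$ be a set of its bonds lying in a square of side $n$, and let
$X$ count the open bonds of $F$. We claim that
\begin{align}
 {\rm Var}_G(X)\le C|F|,\qquad
 \phi_G(e^{\theta X})\le e^{(\rho\theta+C\theta^2)|F|}
 \quad{\rm for}\ 0\le\theta\le c/n .
 \label{tilt}
\end{align}
Let $\phi^\theta\propto e^{\theta X}\phi_G$, which is again a random-cluster
law. For a bond $f\in F$, let $\mathcal C$ be the cluster of one endpoint,
together with its open bonds. It determines the state $\omega_f$ of $f$. Let
$X(\mathcal C)$ be its contribution to $X$. The two standard properties give
\begin{align}
 \phi^\theta(X\,|\,\mathcal C)\le X(\mathcal C)+\phi^\theta(X),\qquad
 \phi_G(e^{\theta X}\,|\,\mathcal C)\le
 e^{\theta X(\mathcal C)}\phi_G(e^{\theta X}).
\end{align}
A cluster of radius $r$ has $X(\mathcal C)\le Cr\min(r,n)$. Therefore
\begin{align}
 {\rm Cov}_\theta(\omega_f,X)\le\phi^\theta\big[X(\mathcal C)\big]
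 \le\phi_G\big[X(\mathcal C)e^{\theta X(\mathcal C)}\big]
 \le C\sum_r r^2e^{C\theta nr-cr}\le C .
\end{align}
Summing over $f$ bounds the second derivative of $\ln\phi_G(e^{\theta X})$ by
$C|F|$. The first derivative at zero is at most $\rho|F|$ by monotonicity. This
proves Eq.~(\ref{tilt}).

Divide the torus into blocks of $n\times n$ sites. Let $F_i$ be the bonds going
right or up from the sites of block $i$, and $\Lambda_i$ the concentric square
of $8n\times8n$ sites. The blocks fall into 64 families, in each of which the
$\Lambda_i$ are disjoint. For one family, condition on the clusters of all
boundary sites of the $\Lambda_i$. On $\mathcal D$ these clusters avoid the
$F_i$. Whenever they avoid the $F_i$, the remaining graphs inside the
$\Lambda_i$ carry independent laws to which Eq.~(\ref{tilt}) applies. If
$|\omega|$ exceeds $2N\rho$ by $k$, some family has an excess of at least
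$k/64$. Markov's inequality then gives
\begin{align}
 \phi_T(\mathcal D,\ |\omega|\ge2N\rho+k)\le64\,e^{-\theta k/64+C\theta^2N}.
\end{align}

For $L\le k\le2N$, choose $a\sqrt k/4<n\le a\sqrt k/2$ and
$\theta=c\min(k/N,k^{-1/2})$ with $c$ small. We treat $\mathcal O$ by
Eq.~(\ref{dual}), and the remaining configurations by Eq.~(\ref{interface}).
The result is
\begin{align}
 \phi_T\big(2N\rho+k\le|\omega|\le2N(1-\rho)-k\big)
 \le Ce^{-c\min(k^2/N,\sqrt k)} .
 \label{inner}
\end{align}
For other $k>0$ this bound is trivial.

For the outer tails, we use that $\phi_T$ dominates the law in the $L\times L$
box. The latter has variance at most $CN$ by Eq.~(\ref{tilt}), and mean at
least $2N\rho-CL$. To check the mean, embed the box in a larger one and
condition on the clusters of all sites outside the smaller box. They touch a
bond at depth $r$ with probability at most $Ce^{-cr}$, and they leave a
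subgraph of the smaller box. Letting the larger box grow, we see that this bond
is open in the smaller box with probability at least $\rho-Ce^{-cr}$.
Chebyshev's inequality and Eq.~(\ref{dual}) now give
\begin{align}
 \phi_T\big(|\omega|\le2N\rho-k\ \ {\rm or}\ \ |\omega|\ge2N(1-\rho)+k\big)
 \le CN/k^2 .
 \label{outer}
\end{align}
By Eq.~(\ref{dual}), each of the events $|\omega|\le N$ and $|\omega|\ge N$ has
probability at least $1/(q+1)$. Take $k$ to be a large multiple of $L$ in
Eqs.~(\ref{inner}) and (\ref{outer}). Then $|\omega|$ lies within $CL$ of each
of $2N\rho$ and $2N(1-\rho)$ with probability at least $c$.

We now return to the energy. Given the spins, $|\omega|$ is binomial with
$2N-\H$ trials and parameter $p$. It deviates from $p(2N-\H)$ by $t$ or more
with probability at most $2e^{-t^2/N}$. With $t=pk/2$, we obtain
\begin{align}
 P_{\beta_c}(Nu_o+k\le\H\le Nu_d-k)&\le Ce^{-c\min(k^2/N,\sqrt k)},
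 \label{gap}\\
 P_{\beta_c}(\H\le Nu_o-k\ \ {\rm or}\ \ \H\ge Nu_d+k)&\le CN/k^2 .
 \label{tails}
\end{align}
Taking $t$ to be a large multiple of $L$, we also find levels $E_o$ and $E_d$
within $CL$ of $Nu_o$ and $Nu_d$, each with $P_{\beta_c}\ge c/L$.

To prove Eq.~(\ref{potts}), let $E'$ be the first level above $Nu_o+L^{4/3}$.
By Eq.~(\ref{gap}),
\begin{align}
 \sum_{E=E_o}^{E'-1}\big[\Delta\ln g(E)-\beta_c\big]
 =\ln\frac{P_{\beta_c}(E')}{P_{\beta_c}(E_o)}\le-cL^{2/3}.
\end{align}
The sum has at most $2L^{4/3}$ terms, so one of them is at most $-cL^{-2/3}$.
Conversely, for $E<E_*$ we apply Eq.~(\ref{main}) with
$w=u_d-u\ge(u_d-u_o)/2$. It gives $\Delta\ln g(E)\ge\beta_c-CL^{-2/3}$. The
same two arguments on the disordered side prove the second relation in
Eq.~(\ref{potts}).

To prove Eq.~(\ref{maxwell}), put $\beta=\beta_c+x$ with $x>0$, and compare the
two maxima of $\ln P_{\beta_c}(E)-xE$. The left one is at least
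$\ln(c/L)-xE_o$. By Eq.~(\ref{binomial}), the right one is at most
$\ln(C/L)-xE_*$. The left one is therefore larger once $x>C/N$. The case $x<0$
is symmetric. As the difference of the two maxima is continuous and strictly
monotone in $x$, we get $|\beta_M-\beta_c|\le C/N$.

Consequently $P_{\beta_M}(E)\asymp P_{\beta_c}(E)$ for all $E$, and both $E_1$
and $E_3$ have probability at least $c/L$. Equations (\ref{gap}) and
(\ref{tails}) force $E_1/N\to u_o$ and $E_3/N\to u_d$. A level next to $E_*$
has probability at most $Ce^{-cL}$ by Eq.~(\ref{gap}), so the barrier is at
least $cL$. It is at most $CL$ by Eq.~(\ref{entropy}). This completes the
proof.

To summarize, we have proved that $\Delta\ln g(E)$ converges uniformly to the
inverse temperature, away from the ends of the spectrum, in every model of the
class considered. Equation (\ref{height}) limits the height of an $S$-like
structure in terms of its width. Droplet theory predicts the scale
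$L^{-d/(d+1)}$ for two phases with a positive interface tension, and we have
shown that no model exceeds it at macroscopic width. The count $W_L$ turns the
procedure of Ref.~\cite{ko} into a necessary and sufficient test for latent
heat. For the 2D Potts model with $q>4$, we have established the $S$-like
structure, the exact orders of its height and area, and an $O(L^{-2})$ error
for Maxwell's rule.

Our constants are not explicit, and the test concerns the limit of large $L$,
so a single size does not certify the order of a transition. We do not claim
that the rate in Eq.~(\ref{uniform}) is optimal, and the optimality of the
exponent $d/(d+1)$ is proved only for $d=2$. Extensions to continuous spins and
to quantum systems remain open.

\begin{thebibliography}{99}
\bibitem{wl} F. Wang and D. P. Landau, Phys. Rev. Lett. {\bf 86}, 2050 (2001).
\bibitem{bp} R. E. Belardinelli and V. D. Pereyra, Phys. Rev. E {\bf 75},
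046701 (2007).
\bibitem{ko} Y. Komura and Y. Okabe, Phys. Rev. E {\bf 85}, 010102(R) (2012).
\bibitem{gross} D. H. E. Gross, A. Ecker, and X. Z. Zhang,
arXiv:cond-mat/9607150.
\bibitem{mayor} V. Martin-Mayor, Phys. Rev. Lett. {\bf 98}, 137207 (2007).
\bibitem{nogawa} T. Nogawa, N. Ito, and H. Watanabe, arXiv:1109.0821.
\bibitem{behringer} H. Behringer and M. Pleimling, Phys. Rev. E {\bf 74},
011108 (2006).
\bibitem{bck} M. Biskup, L. Chayes, and R. Koteck\'y, Europhys. Lett. {\bf 60},
21 (2002); Commun. Math. Phys. {\bf 242}, 137 (2003).
\bibitem{binder} K. Binder, Physica A {\bf 319}, 99 (2003).
\bibitem{neuhaus} T. Neuhaus and J. S. Hager, J. Stat. Phys. {\bf 113}, 47
(2003).
\bibitem{bkm} C. Borgs, R. Koteck\'y, and S. Miracle-Sol\'e, J. Stat. Phys.
{\bf 62}, 529 (1991).
\bibitem{dghmt} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, and
V. Tassion, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 54}, 1363 (2021);
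arXiv:1611.09877, Theorem 1.2 and the remark following it.
\bibitem{gl} R. Gheissari and E. Lubetzky, Commun. Pure Appl. Math. {\bf 71},
994 (2018).
\bibitem{dgo} M. Dober, A. Glazman, and S. Ott, arXiv:2604.21669.
\bibitem{ruelle} D. Ruelle, {\it Statistical Mechanics: Rigorous Results}
(Benjamin, New York, 1969).
\bibitem{israel} R. B. Israel, {\it Convexity in the Theory of Lattice Gases}
(Princeton University Press, Princeton, 1979).
\bibitem{kesten} H. Kesten, J. Math. Phys. {\bf 4}, 960 (1963).
\bibitem{madras} N. Madras, Ann. Comb. {\bf 3}, 357 (1999).
\bibitem{hk} R. van der Hofstad and W. Kager, J. Stat. Phys. {\bf 130}, 503
(2008).
\bibitem{gr} R. B. Griffiths and D. Ruelle, Commun. Math. Phys. {\bf 23}, 169
(1971).
\bibitem{oliveira} P. M. C. de Oliveira, T. J. P. Penna, and H. J. Herrmann,
Braz. J. Phys. {\bf 26}, 677 (1996).
\bibitem{lk} J. Lee and J. M. Kosterlitz, Phys. Rev. Lett. {\bf 65}, 137
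(1990).
\bibitem{es} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{grimmett} G. Grimmett, {\it The Random-Cluster Model} (Springer,
Berlin, 2006).
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. {\bf 62}, 1 (1978).
\bibitem{ks} R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys. {\bf 83}, 493
(1982).
\bibitem{is} D. Ioffe and R. H. Schonmann, Commun. Math. Phys. {\bf 199}, 117
(1998).
\end{thebibliography}
\end{document}
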